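\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Xb}{\overline{X}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{On the origin of two-term supercongruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a general framework for the supercongruences $A(mp^r)\equiv A(mp^{r-1}) \pmod{p^{\lambda r}}$, valid for all but finitely many primes $p$. For residues of powers of units on an affine variety, the exponent $2$ follows from the vanishing of certain Hodge numbers and tame symbols, and the exponent $3$ from the finiteness of $K_3$ of totally real fields. For modular sequences, an exponent can be read off from the weight and the elliptic points. This explains both the sporadic sequences and the cellular integrals. It also characterizes the Laurent polynomials of genus zero with exponent $2$, and produces a binomial sum with exponent $5$.
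\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a $p$-integral sequence, possibly with several indices. We say that $A$ has \emph{order $\lambda$ at $p$} if
\begin{equation*}
A(p^r m)\equiv A(p^{r-1}m) \pmod{p^{\lambda r}}
\end{equation*}
for all indices $m$ and all $r\geq 1$. Osburn, Sahu and Straub \cite{oss} predicted that each of the 15 sporadic Ap\'ery-like sequences has order $3$ at every $p\geq 5$, apart from $\mathbf{B}$, $\mathbf{C}$, $\mathbf{E}$, $\mathbf{F}$ and $s_{18}$, where the order is $2$. This is now known through a series of computations with binomial sums, beginning with Coster \cite{coster}, continuing in \cite{oss, gor, straub2} among others, and ending with Alinquant and Osburn \cite{ao}. McCarthy, Osburn and Straub observed the same behaviour in Brown's cellular integrals.

\begin{conjecture}[{\cite[Conjecture 1.3]{mos}}] \label{MOS}
The leading coefficients of the cellular integrals attached to any convergent permutation have order $3$ at every prime $p\geq 5$.
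\end{conjecture}

Alinquant and Osburn point out that a general explanation is lacking for both phenomena. We supply one here. Below, ``almost all'' means all but finitely many.

Let $X$ be a smooth affine variety of dimension $d\geq1$ over $\Q$, and let $\Xb$ be a smooth projective compactification whose boundary $D$ has simple normal crossings. A \emph{corner} is a closed point lying on $d$ components of $D$. Given units $g_1,\dotsc,g_d,t_1,\dotsc,t_e$ on $X$ and a rational corner $o$, form the iterated residue
\begin{equation} \label{defA}
A(n)=\Res_o\bigl(t_1^{n_1}\cdots t_e^{n_e}\,\omega\bigr),\qquad \omega=\dlog g_1\wedge\dotsb\wedge\dlog g_d,\quad n\in\Z^e .
\end{equation}
We call these data \emph{tempered} if the iterated tame symbol of $\{t_i,g_1,\dotsc,g_d\}$ is a root of unity for every $i$ and at every corner. Write $h^{a,b}$ for the Hodge numbers of the mixed Hodge structure $H^d(X(\C))$. Following Brown and Dupont \cite{bd}, we say that $X$ has \emph{genus zero} if
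\begin{equation*}
h^{d,b}=0\quad\text{for all } b<d .
\end{equation*}
This holds, for instance, when $\Xb$ and all strata of $D$ are rational over $\C$. We say that $X$ has \emph{real type} if, in addition, $h^{d-1,b}=0$ for $b<d-1$, and complex conjugation on $X(\C)$ acts by $(-1)^i$ on $\gr^W_{2i}H^d(X(\C))$ for $i=d-1$ and $i=d$.

\begin{theorem} \label{main}
Suppose that the data in \eqref{defA} are tempered. If $X$ has genus zero, then $A$ has order $2$ at almost all primes. If $X$ has real type, then $A$ has order $3$ at almost all primes.
\end{theorem}

For Laurent polynomials there is a converse. Let $\Lambda\in\Z[x_1^{\pm1},\dotsc,x_d^{\pm1}]$ be nonzero, let $X_\Lambda$ be the complement of $\Lambda=0$ in $\mathbb{G}_m^d$, and for $n\geq0$ let $a_\Lambda(n,m)$ be the coefficient of $x^m$ in $\Lambda^n$. In the spirit of \cite{rv}, call $\Lambda$ \emph{tempered} if its coefficients at the vertices of its Newton polytope are $\pm1$ and all roots of its edge polynomials are roots of unity.

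\begin{theorem} \label{laurent}
If $a_\Lambda$ has order $2$ at infinitely many primes, then $\Lambda$ is tempered. Conversely, let $\Lambda$ be tempered. Then at almost all primes, $a_\Lambda$ has order $2$ if $X_\Lambda$ has genus zero, and order $3$ if $X_\Lambda$ has real type.
\end{theorem}

The same mechanism applies to modular forms. Let $\Gamma\subset GL_2^+(\Q)$ be a group containing some $\Q^\times\Gamma(N)$ with finite index, and put $q=e^{2\pi i\tau}$. Let $t\in q+q^2\Z[[q]]$ be a modular function for $\Gamma$, and let $G\in\Z[[q]]$ be a nonzero holomorphic modular form of weight $k\geq3$, with
\begin{equation*}
G(\gamma\tau)=\chi(\gamma)(c\tau+d)^kG(\tau)\qquad\text{for }\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma .
\end{equation*}
Let $A(n)$ be the constant term of $Gt^{-n}$. Equivalently, $G=F\,\theta t/t$, where $\theta=q\,d/dq$ and $F=\sum A(n)t^n$. For $P$ in the upper half-plane, let $e_P$ be the order of its stabilizer in $\Gamma/\Q^\times$, and let $\nu_P$ be the least positive integer congruent to $-\ord_PG$ modulo $e_P$. Orders at $P$ are taken in the variable $\tau$. Put
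\begin{equation} \label{lambda}
\lambda=\min\bigl(\{k-1\}\cup\{\nu_P : t(P)\in\{0,\infty\}\}\bigr).
\end{equation}

\begin{theorem} \label{modular}
Suppose that $S_k(\Gamma,\chi)=0$ and that $G$ vanishes at every cusp not equivalent to $\infty$. Then $A$ has order $\lambda$ at almost all primes which split completely in the field generated by the values of $\chi$.
\end{theorem}

For almost all primes, these theorems recover the predicted exponent for each of the 15 sporadic sequences. They also have the following consequences. For $\ell\in\{7,11\}$, put
\begin{equation*}
\Theta_\ell=\sum_{a,b\in\Z}q^{a^2+ab+\frac{\ell+1}{4}b^2},\qquad t_\ell=\left(\frac{\eta(\tau)\eta(\ell\tau)}{\Theta_\ell}\right)^{24/(\ell+1)},
\end{equation*}
and write $\Theta_\ell=\sum f_\ell(n)t_\ell^n$.

\begin{corollary} \label{cor} \leavevmode
\begin{enumerate}
\item[(a)] For each convergent permutation, Conjecture \ref{MOS} holds at almost all primes.
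\item[(b)] The sequence $f_\ell$ has order $2$ at almost all primes $p$ with $\left(\frac p\ell\right)=1$.
\item[(c)] The sequence $\displaystyle\sum_{j=0}^n\binom{2j}{j}^3\binom{2n-2j}{n-j}^3$ has order $5$ at almost all primes.
\end{enumerate}
\end{corollary}

The sequences in (b) come from conjectures of Chan, Cooper and Sica \cite{ccs}. Osburn and Sahu \cite{os} proved order $1$ for them and observed order $2$ numerically. The closest result to (c) is due to Shvets \cite{shvets}, who obtained order $4$ for the coefficients of ${}_2F_1(\frac13,\frac13;1;27z)^3$ using Hecke operators.

Section 2 turns a supercongruence into a statement about a single cohomology class (see Proposition \ref{key}). Section 3 contains the proofs of Theorems \ref{main} and \ref{laurent}, Section 4 that of Theorem \ref{modular}, and Section 5 the applications. Two comments should be added. First, the method builds on earlier ideas. Congruences were deduced from crystalline Frobenius by Scholl \cite{scholl} and by Beukers and Vlasenko \cite{bv}. Schwarz, Vologodsky and Walcher \cite{svw} related order $2$ to $K_2$ and to algebraic cycles. Varying Frobenius with an exponent is Dwork's Boyarsky principle \cite{dwork}, and supercongruences with several indices were studied by Straub \cite{straub1}. Second, we discard small primes and primes of bad reduction, so Conjecture \ref{MOS} is not obtained for every $p\geq5$. Nor do we claim that real type is necessary for order $3$.

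\section{Preliminaries}

Let $\OO$ be the ring of integers of a finite unramified extension of $\Q_p$, with Frobenius $\sigma$. In this section, $\Xb$ is smooth and projective of relative dimension $d$ over $\OO$, $D$ is a relative simple normal crossings divisor with affine complement $X$, and $t_1,\dotsc,t_e$ are units on $X$. We use a vector bundle $V$ with logarithmic connection $\nabla$, Hodge filtration and Frobenius, of one of two kinds:
\begin{enumerate}
\item[(i)] $V$ is the structure sheaf, and $w=0$;
\item[(ii)] $\Xb$ is a modular curve, $D$ contains the cusps, and $V$ is the canonical extension of the $w$th symmetric power of $H^1_{\mathrm{dR}}$ of the universal elliptic curve \cite{scholl}.
\end{enumerate}
Put $h=d+w$, fix $\lambda\geq1$ and assume that $p>h+\lambda+1$. With $S=\OO[s_1,\dotsc,s_e]/(s_1,\dotsc,s_e)^\lambda$, define
\begin{equation*}
K^\bullet=\Bigl(V\otimes\Omega^\bullet_{\Xb}(\log D)\otimes S,\ \nabla+\sum_i s_i\dlog t_i\wedge\Bigr),\qquad M=\mathbb{H}^d(\Xb,K^\bullet).
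\end{equation*}
One should think of a section $\alpha$ as $t^s\alpha$. We filter $K^\bullet$ by placing $F^bV\otimes\Omega^i(\log D)\,s^j$ in $F^{b+i-|j|}$. For a local logarithmic lift $\varphi$ of Frobenius, set
\begin{equation*}
u_i=\frac1p\log\frac{\varphi(t_i)}{t_i^p},\qquad \Phi(\alpha s^j)=p^{-|j|}\varphi^*(\alpha)\,s^j\exp(s\cdot u),
\end{equation*}
where $\varphi^*$ includes the Frobenius of $V$. Since $du_i=p^{-1}\varphi^*\dlog t_i-\dlog t_i$, the map $\Phi$ commutes with the differential. The divided Frobenius $\Phi_a=p^{-a}\Phi$ is integral on $F^aK^\bullet$.

The \'etale counterpart of $t^s$ is the truncated logarithm sheaf $\LL$. It is the completed group algebra of $\Z_p(1)^e$ over $\Q_p$ modulo $I^\lambda$, where $I$ is the augmentation ideal, twisted by the Kummer torsors of the $t_i$. Each $I^j\LL/I^{j+1}\LL$ is a sum of copies of $\Q_p(j)$. We need the logarithmic form of \cite[Theorems 4.1 and 5.3]{faltings}; see also \cite{olsson}.

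\begin{theorem}[Faltings] \label{FL}
Suppose that $M$ is torsion-free. The groups $F^aM=\mathbb{H}^d(\Xb,F^aK^\bullet)$ are direct summands of $M$. The local maps $\Phi_a$ are independent of $\varphi$ up to canonical homotopy and induce $\sigma$-linear maps $\Phi_a\colon F^aM\to M$ with $M=\sum_a\Phi_a(F^aM)$. In particular, the filtered $\Phi$-module $M[1/p]$ is weakly admissible. In case \textup{(i)}, it is the module attached to the crystalline representation $H^d_{\textup{\'et}}(X_{\overline{\Q}_p},\LL)$.
\end{theorem}

Weakly admissible modules form an abelian category, and their morphisms are strict for the filtration. We say that such a module $N$ has \emph{level at least $\ell$} if $F^{h-\ell+1}N=0$. Multiplication by $s_i$, or a Tate twist by $1$, raises the level by one.

Data defined over a number field satisfy all of the above assumptions at almost all primes. Indeed, they spread out over a ring of integers with finitely many primes inverted, and the corresponding module $M$ is finitely generated over that ring.

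The global input is the following.

\begin{lemma} \label{K3}
Let $\rho$ be a $p$-adic representation of $\mathrm{Gal}(\overline{\Q}/\Q)$ with finite image on which complex conjugation acts trivially. Then $H^1(\Q,\rho(2))=0$.
\end{lemma}

\begin{proof}
The representation becomes trivial over a totally real field $L$, and restriction to $L$ is injective on $H^1$. By Soul\'e \cite{soule}, $H^1(L,\Q_p(2))\cong K_3(L)\otimes\Q_p$, which is zero by Borel \cite{borel}.
\end{proof}

Next we pass from $M$ to sequences. Fix an $\OO$-point lying on $d$ components of $D$, with local equations $y_1,\dotsc,y_d$. Put $R=\OO[[y_1,\dotsc,y_d]]$ and $\varphi(y_i)=y_i^p$. In case (i), let $\Res\alpha$ be the constant term of $\alpha/(\dlog y_1\wedge\dotsb\wedge\dlog y_d)$, for any $d$-form $\alpha$ over $R[1/y_1\cdots y_d]$.

In case (ii), the point is the cusp $\infty$ and $y_1$ is a root of $q$. The cohomology of the Tate curve has a basis $\epsilon_1=dz/z$, $\epsilon_0=\nabla_\theta\epsilon_1$, with $\nabla\epsilon_0=0$ and $\varphi^*\epsilon_i=p^i\epsilon_i$. Here $\Res\alpha$ is the constant term of the coefficient of $\epsilon_1^w\dlog q$ in $\alpha$. In both cases,
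\begin{equation} \label{res}
\Res\nabla\beta=0,\qquad \Res\varphi^*\alpha=p^h\sigma(\Res\alpha).
\end{equation}
For nonzero $n\in\Z^e$, let $(n)$ be the ideal of $\OO$ generated by its entries. For $\alpha=\sum_{|j|<\lambda}\alpha_js^j$ in $K^d\otimes R$, put
\begin{equation*}
r_n(\alpha)=\sum_j n^j\Res(t^n\alpha_j).
\end{equation*}

\begin{lemma} \label{rn}
The functional $r_n$ induces a map $M\to\OO/(n)^\lambda$. For $\alpha\in F^aK^d\otimes R$,
\begin{equation} \label{frob}
r_{pn}(\Phi_a\alpha)\equiv p^{h-a}\sigma(r_n(\alpha)) \pmod{(pn)^\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
Restriction maps $M$ to the cokernel of $K^{d-1}\otimes R\to K^d\otimes R$. If $\alpha$ is the differential of $\beta(s)$, then $t^n\alpha(n)$ and $\nabla(t^n\beta(n))$ differ only by terms of degree $\lambda$ in $n$. So the first claim follows from \eqref{res}.

The forms $p^{-a-|j|}\varphi^*\alpha_j$ are integral. Moreover, $(pn)^j(pn\cdot u)^i/i!$ lies in $(pn)^\lambda R$ whenever $|j|+i\geq\lambda$. This is clear for $i<p$, and for $i\geq p$ it follows from $v_p(i!)\leq i-p+1\leq i-\lambda$. Modulo $(pn)^\lambda$, we may therefore put $s=pn$ in $\Phi_a\alpha$ without truncating the exponential. Since $t^{pn}\exp(pn\cdot u)=\varphi(t^n)$, we obtain
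\begin{equation*}
r_{pn}(\Phi_a\alpha)\equiv p^{-a}\sum_jn^j\Res\varphi^*(t^n\alpha_j) \pmod{(pn)^\lambda}.
\end{equation*}
Now apply \eqref{res}.
\end{proof}

A global section $\omega$ of $F^wV\otimes\Omega^d(\log D)$ defines a class in $F^hM$. We call $\omega-\Phi_h\omega$ its \emph{defect}.

\begin{proposition} \label{key}
Suppose that $M$ is torsion-free and that $A(n)=\Res(t^n\omega)$ takes values in $\Z_p$. If the defect of $\omega$ lies in a weakly admissible submodule $N\subset M[1/p]$ of level at least $\lambda$, then $A$ has order $\lambda$ at $p$.
\end{proposition}

\begin{proof}
Put $N_0=N\cap M$. The lattice $\sum_a\Phi_a(F^aN_0)$ is contained in $N_0$. Its colength is the difference between the Newton and Hodge numbers of $N$, which is zero. Hence
\begin{equation} \label{span}
N_0=\sum_a\Phi_a(F^aN_0),
\end{equation}
and only $a\leq h-\lambda$ contributes.

We claim that $r_n\colon M\to\OO/(n)^\lambda$ kills $N_0$ for every $n\neq0$. This is trivial if $(n)=\OO$. If it holds for $n$, then it holds for $pn$ by \eqref{frob} and \eqref{span}, because $p^{h-a}(n)^\lambda\subset(pn)^\lambda$ for $a\leq h-\lambda$. The claim follows by induction. Finally, \eqref{frob} with $a=h$ gives
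\begin{equation} \label{diff}
A(pn)-A(n)\equiv r_{pn}(\omega-\Phi_h\omega)\pmod{(pn)^\lambda},
\end{equation}
and the right-hand side vanishes by the claim. Take $n=p^{r-1}m$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{laurent}}

The idea is that the defect is the local trace of a global Galois cohomology class, and that this class vanishes in the relevant weights.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\lambda=2$ in the first case and $\lambda=3$ in the second. For almost all $p$, we are in case (i) of Section 2 with $\OO=\Z_p$ and $M$ torsion-free. Consider the representations
\begin{equation*}
H=H^d_{\textup{\'et}}(X_{\overline{\Q}},\Q_p(d)),\qquad E=H^d_{\textup{\'et}}(X_{\overline{\Q}},\LL(d))
\end{equation*}
of $\mathrm{Gal}(\overline{\Q}/\Q)$. The Kummer extension of $\Q_p$ by $\Q_p(1)$ attached to $t_i$ is, up to a twist, the first cohomology of $\mathbb{G}_m$ relative to the sections $1$ and $t_i$. The sheaf $\LL$ is a quotient of a tensor product of such extensions. Since $X$ is affine, $H^d$ is right exact. Thus $E$ is a quotient of a twisted relative cohomology group of varieties over $\Q$, and so it carries a weight filtration $W$ by subrepresentations.

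Let $E^j\subset E$ be the image of the cohomology of $I^j\LL(d)$. Right exactness also shows that $E/E^1=H$, and that $E^j/E^{j+1}$ is a quotient of a sum of copies of $H(j)$. Put
\begin{equation*}
N=W_{1-2\lambda}E^1,\qquad U=E^1/N .
\end{equation*}
By Theorem \ref{FL}, subquotients of $E$ correspond to weakly admissible subquotients of $M[1/p]$, which we denote by the same letters.

\emph{Step 1: $N$ has level at least $\lambda$.} The Hodge types $(a,b)$ of $H^d(X(\C))$ satisfy $a,b\leq d$. Those occurring in $W_{-1}H$ have $a+b\leq2d-1$, so genus zero forces $a\leq d-1$. Those occurring in $W_{-3}H$ have $a+b\leq 2d-3$, so real type forces $a\leq d-2$. Now $N$ is built from subquotients of $(W_{1-2(\lambda-j)}H)(j)$ with $1\leq j<\lambda$. Each of these has level at least $(\lambda-j)+j$.

\emph{Step 2: the weights of $U$.} By \cite{deligne}, $\gr^W_{-i}H$ is a subquotient of $H^i(Y_{\overline{\Q}},\Q_p(i))$, where $Y$ is the disjoint union of the closed strata of $(\Xb,D)$ of dimension $i$. In particular, the iterated residues embed $\gr^W_0H$ in the permutation representation on the geometric corners. Genus zero implies that $\gr^W_{-1}H=0$ and that $\gr^W_{-2}H$ comes from classes of type $(1,1)$ on surfaces. By the Lefschetz $(1,1)$ theorem, $\gr^W_{-2}H=\rho(1)$ for a representation $\rho$ with finite image.

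It follows that $U/W_{-4}U$ is a quotient of $(\gr_0^WH)(1)^e$. If $\lambda=2$, then $W_{-4}U=0$. If $\lambda=3$, then $W_{-4}U$ is built from subquotients of $\rho(2)$ and $(\gr^W_0H)(2)$. Real type says that complex conjugation is trivial on both $\rho$ and $\gr^W_0H$. By Lemma \ref{K3}, in either case
\begin{equation} \label{van}
H^1(\Q,W_{-4}U)=0 .
\end{equation}

\emph{Step 3: an invariant lift.} Let $\delta$ denote the Kummer map. The class $[g]=\delta g_1\cup\dotsb\cup\delta g_d\in H$ is Galois invariant. Let $b\in H^1(\Q,U)$ be the obstruction to lifting it to an invariant vector of $E/N$. We show that $b=0$.

The boundary map of $0\to\Q_p(1)^e\to\LL/I^2\LL\to\Q_p\to0$ is the cup product with $(\delta t_i)_i$. In the continuous cohomology of $X$ over $\Q$, it produces the symbols
\begin{equation*}
\xi_i=\delta t_i\cup\delta g_1\cup\dotsb\cup\delta g_d\in H^{d+1}(X,\Q_p(d+1)).
\end{equation*}
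These vanish on the affine variety $X_{\overline{\Q}}$, so the Hochschild--Serre spectral sequence sends them to $H^1(\Q,H(1))$. That spectral sequence is compatible with boundary maps (cf. \cite[Section 9]{jannsen}). Hence, up to sign, $b$ and $(\xi_i)_i$ have the same image in $H^1(\Q,U/W_{-4}U)$.

The residue embedding of Step 2 splits, since representations with finite image are semisimple. It therefore induces an injection
\begin{equation*}
H^1\bigl(\Q,(\gr_0^WH)(1)\bigr)\hookrightarrow\bigoplus_{\text{corners }c}H^1(\Q(c),\Q_p(1)).
\end{equation*}
The component of $\xi_i$ at $c$ is, up to sign, the Kummer class of the iterated tame symbol of $\{t_i,g_1,\dotsc,g_d\}$. This symbol is a root of unity, so its class is zero. Thus $b$ comes from $H^1(\Q,W_{-4}U)$, and $b=0$ by \eqref{van}.

\emph{Step 4: the defect.} By Theorem \ref{FL}, an invariant lift of $[g]$ gives a vector $v\in F^d(M[1/p]/N)$ with $\Phi_dv=v$. Its image in $H^d_{\mathrm{dR}}(X_{\Q_p})$ is the class of $\omega$, because Kummer classes correspond to logarithmic differentials. So $v-\omega\in F^dU$. But $U$ has level at least $1$, whence $v=\omega$ modulo $N$. Therefore $\omega-\Phi_d\omega\in N$, and Proposition \ref{key} applies by Step 1.
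\end{proof}

\begin{proof}[Proof of Theorem \ref{laurent}]
Suppose first that $\Lambda$ is tempered. Take a smooth projective toric variety whose fan refines the normal fan of the Newton polytope. The closure of $\Lambda=0$ avoids the torus-fixed points, and resolving away from them gives a compactification of $X_\Lambda$. Let $o$ be a fixed point, $g=(x_1,\dotsc,x_d)$ and $t=(\Lambda,x_1^{-1},\dotsc,x_d^{-1})$. Then \eqref{defA} equals $\pm a_\Lambda$. The symbols $\{x_i,x_1,\dotsc,x_d\}$ are torsion, so to apply Theorem \ref{main} we need only consider $\{\Lambda,x_1,\dotsc,x_d\}$.

Let $c$ be a corner. Ordering the components through $c$ gives a valuation $v$ with values in the lexicographically ordered group $\Z^d$. Let $(b_0,b')\in\Z^{1+d}$ be the vector of signed maximal minors of the matrix with rows $v(\Lambda),v(x_1),\dotsc,v(x_d)$. Then $\Lambda^{b_0}x^{b'}$ is a unit at $c$, and up to sign and inversion its value is the tame symbol. Put $L=\{m\in\Z^d:v(x^m)=0\}$.

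If $L=0$, then $\Lambda$ has a unique term $\pm x^{m_0}$ of least valuation, at a vertex. In this case $\Lambda^{b_0}x^{b'}=(\Lambda/x^{m_0})^{b_0}$ has value $\pm1$. If $L\neq0$, then $b_0=0$ and $b'\in L$, and we may assume $b'\neq0$. Then $L$ has rank one, with generator $m$ say, and $v(\Lambda)$ is not the valuation of a monomial. So the terms of $\Lambda$ of least valuation cancel at $c$. They lie on an edge parallel to $m$, and hence $x^m(c)$ is a root of an edge polynomial. Thus $x^{b'}(c)$ is a root of unity, as required.

Now suppose that $a_\Lambda$ has order $2$ at infinitely many $p$. This property passes to the faces of the Newton polytope. A vertex coefficient $\kappa$ therefore satisfies $\kappa^{p^r}\equiv \kappa^{p^{r-1}}\pmod{p^{2r}}$ for all $r$. For $p\nmid 2\kappa$ this gives $\kappa^{p-1}\equiv1\pmod{p^{r+1}}$ for all $r$, so $\kappa=\pm1$.

Up to sign, an edge polynomial then has the form $f(z)=\prod_\alpha(1-\alpha z)$ with algebraic units $\alpha$. Choose one of our primes $p>\max(2,\deg f)$ which is unramified in the splitting field and modulo which distinct $\alpha$ remain distinct. Let $C$ be the operator $\sum c_jz^j\mapsto\sum c_{pj}z^j$, and let $u=p^{-1}\log(f(z^p)/f(z)^p)$. Order $2$ gives $C^r(f^{p^r})\equiv C^{r-1}(f^{p^{r-1}})\pmod{p^{2r}}$. Since $f^{p^r}=f(z^p)^{p^{r-1}}\exp(-p^ru)$, this becomes
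\begin{equation} \label{edge}
C^r\bigl(f(z^p)^{p^{r-1}}u\bigr)\equiv0\pmod{p^r}.
\end{equation}
Write $\sigma(\alpha)=\alpha^p\exp(-p\ell_\alpha)$. As $\sigma$ permutes the $\alpha$, the coefficient of $z^j$ in $C^iu$ is, for $i,j\geq1$,
\begin{equation*}
\sum_\alpha\frac{\alpha^{jp^i}-\sigma(\alpha)^{jp^{i-1}}}{jp^i}\equiv\sum_\alpha\ell_\alpha\alpha^{jp^i}\pmod{p^i}.
\end{equation*}
Assume that $a=\min_\alpha v_p(\ell_\alpha)$ is finite. By Vandermonde's determinant, $C^iu$ is divisible by $p^a$ but not by $p^{a+1}$ for every $i>a$. Take $i=a+1$ and $r=2a+1$. Then $f(z^p)^{p^{r-1}}\equiv f(z^{p^i})^{p^a}\pmod{p^{a+1}}$, and so
\begin{equation*}
C^r\bigl(f(z^p)^{p^{r-1}}u\bigr)\equiv C^a\bigl(f^{p^a}C^iu\bigr)\equiv f\,C^ru\not\equiv0\pmod{p^{a+1}}.
\end{equation*}
This contradicts \eqref{edge}. Hence $\sigma(\alpha)=\alpha^p$ for all $\alpha$, and every $\alpha$ is a root of unity.
\end{proof}

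\begin{remark} \label{check}
The hypotheses are easy to test in two situations.

(a) If $\Lambda$ is a monomial times a product of polynomials of degree one with coefficients in $\{0,\pm1\}$, then $\Lambda$ is tempered. The cohomology of $X_\Lambda$ is generated by the logarithmic differentials of the $x_i$ and of the factors \cite{bri}, so $X_\Lambda$ has real type. Thus $a_\Lambda$ has order $3$ at almost all primes.

(b) Let $d=2$. Since $\Xb$ is rational and $X_\Lambda$ has trivial Picard group over $\C$, the group $H^2(X_\Lambda)$ has only weights $3$ and $4$. Up to twists, these pieces are the first cohomology of the components of $D$ and the first homology of the dual graph of $D_\C$. So $X_\Lambda$ has genus zero exactly when all components of $\Lambda=0$ over $\C$ are rational curves. It has real type exactly when, in addition, complex conjugation acts trivially on the first homology of that graph.
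\end{remark}

\section{Proof of Theorem \ref{modular}}

Here the defect is controlled by its residues, and Lemma \ref{K3} is not needed.

\begin{proof}[Proof of Theorem \ref{modular}]
We may assume $N\geq3$. Let $\Gamma'$ be the intersection of the $\Gamma$-conjugates of $\Gamma(N)$, and let $\Xb$ be its modular curve. Let $D$ consist of the cusps and the zeros and poles of $t$. Each $\gamma\in\Gamma$ acts on $\Xb$, and on the universal elliptic curve by a quasi-isogeny. All of this, including each point of $D$, is defined over some number field. For almost all $p$, we are thus in case (ii) of Section 2, with $w=k-2$, $h=k-1$, the single unit $t^{-1}$, and
\begin{equation*}
\omega=G\,\epsilon_1^w\dlog q,\qquad \Res(t^{-n}\omega)=A(n).
\end{equation*}

The group $\Gamma$ acts on $M[1/p]$, preserving $F$ and commuting with $\Phi$. It acts on $\omega$ by a character $\psi$, equal to $\chi$ times an integral power of the determinant. After twisting by $\psi^{-1}$, the action factors through the finite group $\Gamma/\Q^\times\Gamma'$. By the splitting hypothesis, $\psi$ takes values in $\Q_p$. Hence the $\psi$-eigenspace $M'$ is a weakly admissible direct summand of $M[1/p]$, and it contains the defect of $\omega$.

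For $x\in D$, let $T_x$ be the residue of $\nabla$ on the fibre $V_x$, and put $m_x=-\ord_xt$. Taking residues gives a morphism of weakly admissible modules
\begin{equation*}
\partial_x\colon M'\to M_x=\operatorname{coker}\bigl(T_x+m_xs \text{ on } V_x\otimes S[1/p]\bigr)(-1).
\end{equation*}
If $x$ is not a cusp, then $T_x=0$ and $m_x\neq0$, so $M_x=V_x[1/p](-1)$. If $x$ is a cusp, then $T_x$ is a single nilpotent Jordan block of size $k-1$, and $M_x\cong S[1/p]/(m_xs)^{k-1}$. Because $\lambda\leq k-1$, this module is \emph{free} of rank one over $S[1/p]$. Let $N'$ be the intersection of the kernels of the $\partial_x$.

We first show that the defect lies in $N'$. Unless $x$ is a cusp equivalent to $\infty$, we have $\partial_x\omega=0$, and therefore $\partial_x\Phi_h\omega=0$. At $\infty$, the function $\log(t(q^p)/t(q)^p)$ vanishes at $q=0$, the constant term of $G$ is an integer, and $\varphi^*(\epsilon_1^w\dlog q)=p^h\epsilon_1^w\dlog q$. So $\omega$ and $\Phi_h\omega$ have the same residue there. Since the defect is a $\Gamma$-eigenvector, its residues at the cusps equivalent to $\infty$ vanish as well.

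It remains to bound the level of $N'$. Put $H=M'/sM'=H^1_{\mathrm{dR}}(X,V)[1/p]^\psi$. Let $H_1\subset H$ be the kernel of the residues at the cusps, and $H_0\subset H_1$ the kernel of all residues. Then $H_0$ is the $\psi$-part of parabolic cohomology. We have $F^1H_0=F^{k-1}H_0$, and this is a space of cusp forms of type $(\Gamma,\chi)$, hence zero. So $H_0$ has level at least $k-1$.

The quotient $H_1/H_0$ embeds in the sum of the $V_x[1/p](-1)$, where $x\in D$ runs over the images of points $P$ of the upper half-plane. By the Kodaira--Spencer isomorphism, $\gr_F^{w-i}V_x$ is the fibre of $F^wV\otimes\Omega^1((i+1)x)$. This is the line of leading coefficients of forms of weight $k$ with a pole of order $i+1$. The stabilizer of $P$ acts on the leading coefficient of $\omega$ by $\psi$, and on the cotangent line by a character of order $e_P$. So $\gr_F^{w-i}V_x$ contributes to the $\psi$-part only if $-(i+1)\equiv\ord_PG\pmod{e_P}$, which forces $i\geq\nu_P-1$. By \eqref{lambda}, $H_1$ has level at least $\lambda-1$.

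Finally, filter $N'$ by the submodules $N'\cap s^jM'$. The piece with $j=0$ embeds in $H_0$. If $s^j\beta\in N'$ with $1\leq j<\lambda$, then the freeness of $M_x$ at the cusps shows that the image of $\beta$ in $H$ lies in $H_1$. Hence the $j$th piece is a subquotient of $H_1(j)$. Thus $N'$ has level at least $\lambda$, and Proposition \ref{key} completes the proof.
\end{proof}

\section{Applications}

The absence of cusp forms can be checked as follows.

\begin{lemma} \label{nocusp}
Suppose that $G(\infty)\neq0$, that $\ord_PG<e_P$ for all $P$ in the upper half-plane, and that $G$ vanishes to order at most $1$ at each cusp of $\Gamma$. Then $S_k(\Gamma,\chi)=0$.
\end{lemma}

\begin{proof}
For a cusp form $f$, the function $f/G$ on the compact curve of $\Gamma$ has order greater than $-1$ at every point. It is therefore constant, and it vanishes at $\infty$.
\end{proof}

\subsection*{The sporadic sequences}
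All orders in this discussion hold at almost all primes. We use the Laurent polynomials of \cite[Proposition 3.3]{gor}.

For $\mathbf{A}$, $\mathbf{D}$, $(\alpha)$, $(\gamma)$, $(\delta)$, $(\epsilon)$ and $s_7$, that proposition lists a polynomial of the shape in Remark \ref{check}(a), which gives order $3$. The polynomial for $s_{10}$ is $(x+1)(y+1)(z+1)(xyz+1)/xyz$. It defines a unimodular toric arrangement, so the cohomology is again generated by logarithmic differentials \cite{dp}, and the order is $3$.

For $\mathbf{B}$, $\mathbf{C}$, $\mathbf{E}$ and $\mathbf{F}$, the first listed polynomials are tempered and define unions of lines and conics. So Remark \ref{check}(b) gives order $2$. In each case complex conjugation reverses a cycle of the dual graph, passing through points defined over $\Q(\sqrt{-3})$ or $\Q(i)$. These are precisely the four of Zagier's sequences for which only order $2$ was predicted.

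The remaining cases $(\eta)$, $(\zeta)$ and $s_{18}$ satisfy
\begin{equation*}
(n+1)^3A(n+1)=(2n+1)(an^2+an+b)A(n)-n(cn^2+c')A(n-1),
\end{equation*}
with $c'=0$ for the first two and $c'/c=-1/16$ for $s_{18}$. In their modular parametrizations \cite{cooper}, $t$ is a Hauptmodul and $\theta t/t=F\sqrt{1-2at+ct^2}$. The roots of the quadratic are elliptic points of order $2$. The local exponents at $t=\infty$ are $1$ and $1\pm\sqrt{-c'/c}$, so this point is a cusp if $c'=0$, and an elliptic point $P$ of order $4$ for $s_{18}$. The form
\begin{equation*}
G=\frac{(\theta t/t)^2}{\sqrt{1-2at+ct^2}}
\end{equation*}
has weight $4$ and a rational character. It has simple zeros at the points of order $2$. Its only other zero is at $t=\infty$, and is simple in the cuspidal case, while $\ord_PG=2$ for $s_{18}$. Lemma \ref{nocusp} and Theorem \ref{modular} now give order $3$ for $(\eta)$ and $(\zeta)$, and order $\nu_P=2$ for $s_{18}$.

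\subsection*{Further supercongruences}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) By \cite[Section 3]{mos}, the leading coefficient is the constant term of the $n$th power of the cellular function, written in the coordinates $x_j$ given by differences of marked points adjacent in the permuted order. Here one point is at infinity and one $x_j$ is set equal to $1$. In these coordinates the denominator is a monomial, and each factor of the numerator is, up to sign, a sum of consecutive $x_j$. So Remark \ref{check}(a) applies.

(b) Let $\Gamma$ be generated by $\Q^\times\Gamma_0(\ell)$ and the Fricke involution. It has one cusp, at which $t_\ell$ has its only zero, a simple one. Thus $t_\ell$ is a Hauptmodul. Its pole $P$ is the zero of $\Theta_\ell$, and $\ord_P\Theta_\ell=e_P(\ell+1)/24\leq e_P/2$. The form $G=\Theta_\ell\,\theta t_\ell/t_\ell$ has weight $3$ and order $e_Q-1$ at points $Q$ inequivalent to $P$, while $0\leq\ord_PG\leq e_P-2$. Hence Lemma \ref{nocusp} applies, $\nu_P\geq2$ and $\lambda=2$. Since $\Theta_\ell(-1/\ell\tau)=-i\sqrt{\ell}\,\tau\,\Theta_\ell(\tau)$, the values of $\chi$ generate $\Q(\sqrt{-\ell})$. The primes which split in this field are those with $\left(\frac p\ell\right)=1$.

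(c) Take $\Gamma=\Q^\times\Gamma_0(2)$ and $t=\eta(2\tau)^{24}/\eta(\tau)^{24}$. The classical parametrization at level $2$ and Clausen's formula give
\begin{equation*}
F=\frac{\eta(\tau)^{16}}{\eta(2\tau)^8}={}_2F_1\bigl(\tfrac14,\tfrac14;1;-64t\bigr)^4=\Biggl(\sum_{j\geq0}\binom{2j}{j}^3(-t)^j\Biggr)^2 .
\end{equation*}
The form $G=F\,\theta t/t$ has weight $6$ and vanishes at the cusp $0$. We have $S_6(\Gamma_0(2))=0$, and $t$ has no zeros or poles in the upper half-plane. So Theorem \ref{modular} holds with $\lambda=5$. The sign $(-1)^n$ does not affect the order at odd primes.
\end{proof}

\subsection*{Rare primes}
The defect is informative even when it does not vanish. Cooper \cite{cooper} observed supercongruences at isolated primes for the sequence $T(n)=1,4,28,268,\dotsc$ defined by $\Theta_{11}^2=\sum T(n)t_{11}^n$. For almost all $p$, they are governed by a single condition.

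\begin{proposition} \label{rare}
For almost all primes $p$ and all $n\geq1$,
\begin{equation*}
T(pn)-T(n)\equiv n\,T(n-1)\,\bigl(T(p)-4\bigr)\pmod{p^2}.
\end{equation*}
\end{proposition}

\begin{proof}
Use the group of part (b) and $G=\Theta_{11}^2\,\theta t_{11}/t_{11}$. Then $k=4$, $\chi$ is rational, $e_P=2$ and $\ord_PG=1$, so Lemma \ref{nocusp} applies. Run the proof of Theorem \ref{modular} with $\lambda=2$, although now $\nu_P=1$. The defect still lies in $N'$. Only $i=0$ and $i=2$ contribute at $P$, so $F^3N'=0$ and $F^2N'$ has dimension at most one.

This space contains $s\,t_{11}\omega$. That class is nonzero, because $t_{11}\omega$ has a nonzero residue at $P$, and $M'$ is free over $S[1/p]$ since $V$ has no horizontal sections. Being defined over a number field, it generates $F^2N'\cap M$ for almost all $p$. By \eqref{span}, the defect is therefore an $\OO$-multiple of $\Phi_2(s\,t_{11}\omega)$ plus terms in the images of the $\Phi_a$ with $a\leq1$. Now \eqref{frob} and \eqref{diff} give
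\begin{equation*}
T(pn)-T(n)\equiv p\,\kappa_p\,n\,T(n-1)\pmod{p^2}
\end{equation*}
with $\kappa_p\in\OO$ independent of $n$. Setting $n=1$ determines $p\kappa_p$ modulo $p^2$.
\end{proof}

\end{document}
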